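\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\T}{\mathcal T}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[A criterion for the cross--section theorem]{Positive braids, total positivity and a necessary and sufficient condition for the cross--section theorem in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Weyl group elements for which the algebraic group analogue of the Kostant cross--section theorem holds. Over any algebraically closed field it holds if and only if a power of the associated positive braid is divisible by the half twist. In characteristic zero it is also equivalent to its own infinitesimal version. The braid condition was known to be sufficient, and had been claimed not to be necessary.
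\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple algebraic group, $H$ a maximal torus, $W$ the Weyl group, and $U$, $\overline U$ the unipotent radicals of two opposite Borel subgroups containing $H$. For $w\in W$ with representative $\dot w$ put $U_w=U\cap\dot w\overline U\dot w^{-1}$. In his study of regular elements Steinberg \cite{St} stated that the conjugation map
\begin{equation}\label{St}
U\times U_w\dot w\rightarrow U\dot wU
\end{equation}
is an isomorphism when $w$ is a Coxeter element of minimal length. This is the group counterpart of the Kostant cross--section theorem.

Sevostyanov \cite{S} extended it, over $\C$, to all conjugacy classes in $W$. From the planes in which an element $s\in W$ acts by rotations he builds a parabolic subgroup $P=LN$. He proves that the conjugation map $N\times N_sZs^{-1}\rightarrow NZs^{-1}N$ is an isomorphism, where $Z$ is the centralizer of $s$ in $L$, and deduces that the slice $N_sZs^{-1}$ is transversal to the conjugacy classes. He and Lusztig \cite{HL} proved that (\ref{St}) is an isomorphism, in any characteristic, for elliptic elements of minimal length in their classes. They also recorded an example of Spaltenstein in which (\ref{St}) is not injective.

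Malten \cite{M} found a sufficient condition which covers both the elements of \cite{S} and those of \cite{HL}. For the map (\ref{St}) it says that some power of the positive braid of $w$ is divisible by the half twist. Further slices were constructed by Duan \cite{D}, who uses good position braids, and by Nie, Tan and Yu \cite{NTY}, who use convex elements.

All these results give sufficient conditions, and one would like to know exactly when the cross--section theorem is true. The introduction of \cite{M} asserts that the braid condition is not necessary, on the strength of an element of type $A_6$ for which (\ref{St}) is reported to be an isomorphism. We show that this example is mistaken and that \emph{the braid condition is necessary}. This holds for every root system, in every characteristic, with or without a diagram automorphism, and for the parabolic slices of the form considered in \cite{S}. In characteristic zero the condition is already forced by the transversality of the slice to the $N$--orbits. The precise statement is Theorem \ref{main}.

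The points of the slice which are conjugate to an element $g$ correspond to the fixed points of a polynomial map $\tau_g$ of the unipotent group. The braid condition says that the maps $\tau_g$ become constant after iteration. The difficulty is that a polynomial map can have a unique fixed point for another reason, namely cancellation between its terms. We exclude cancellation by choosing $g$ totally nonnegative, so that $\tau_g$ is subtraction--free in Lusztig's coordinates.

In Section \ref{s2} we state the theorem and reduce it to one proposition about Borel subgroups. This section also reproves the known implication, by the method of \cite{HL,M}. The proposition is proved in Section \ref{s3} in characteristic zero, and in Section \ref{s4} in positive characteristic. Section \ref{s5} contains the application to transversal slices and the example of type $A_6$.

\section{Cross--sections and positive braids}\label{s2}

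Let $G$ be a connected semisimple group over an algebraically closed field $\Bbbk$. Fix a pinning, with Borel subgroup $B=HU$, simple roots $\Gamma=\{\alpha_1,\ldots,\alpha_r\}$, and one--parameter subgroups $x_i\subset U$, $y_i\subset\overline U$. Put $m=\dim U$. Let $\xi_i:U\rightarrow\Bbbk$ be the homomorphism given by the coordinate of the root $\alpha_i$. Let $\Omega$ be the group of automorphisms of $G$ preserving the pinning, and $\widetilde W=W\rtimes\Omega$. Elements of $\Omega$ have length zero, and representatives $\dot w$ are taken in $G\rtimes\Omega$.

The positive braid monoid has generators $\bw$, $w\in\widetilde W$, and relations $\bw\bw'=\bw''$ whenever $ww'=w''$ and the lengths add. The half twist $\bw_0$ corresponds to the longest element $w_0\in W$. A positive braid is divisible by $\bw_0$ on the left if and only if it is so on the right, and we simply call it divisible.

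Let $J\subset\Gamma$, and let $P=LN$ be the corresponding parabolic subgroup containing $B$. Put $U_J=U\cap L$, and let $w_J$ be the longest element of the Weyl group of $L$. Let $w\in\widetilde W$ satisfy $wJ=J$. Then $N_w=U\cap\dot w\overline U\dot w^{-1}$ is contained in $N$ and normalized by $L$. Finally, let $Z$ be a closed subgroup of $L$ containing $[L,L]$ and the torus $(H^w)^\circ$. In \cite{S} one has $w=s^{-1}$, and $J$ is the set of simple roots fixed by $s$.

\begin{theorem}\label{main}
Consider the conjugation map
$$
\Xi:N\times N_wZ\dot w\rightarrow NZ\dot wN,\qquad (u,x)\mapsto uxu^{-1}.
$$
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Xi$ is an isomorphism of varieties;
\item[(b)] $\Xi$ is injective;
\item[(c)] the braid $\bw_J\bw^d$ is divisible by $\bw_0$ for some $d\geq1$.
\end{enumerate}
If $\Bbbk$ has characteristic zero, they are also equivalent to
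\begin{enumerate}
\item[(d)] the differential of $\Xi$ is bijective at every point.
\end{enumerate}
\end{theorem}

The last assertion fails in characteristic two, see Section \ref{s5}.

We first restate these conditions in terms of fixed points. Put $\Sigma=N_wL\dot w$. Multiplication $\Sigma\times N\rightarrow P\dot wP$ is an isomorphism, and we write $g=[g]\{g\}$ with $[g]\in\Sigma$, $\{g\}\in N$. For $g\in P\dot wP$ define
$$
\tau_g^P:N\rightarrow N,\qquad \tau^P_g(u)=\{ug\}.
$$
For $n,n'\in N$ and $l,l'\in L$ we have
\begin{equation}\label{eqv}
\tau^P_{ngn'}(u)=\tau^P_g(un)n',\qquad \tau^P_{lgl'}(u)=l'^{-1}\tau^P_g(l^{-1}ul)l'.
\end{equation}
Since $ugu^{-1}=[ug]\tau^P_g(u)u^{-1}$, the element $ugu^{-1}$ lies in $\Sigma$ if and only if $\tau_g^P(u)=u$. Thus the fibre of $\Xi$ over $g$ is in bijection with the set of fixed points of $\tau^P_g$.

The same formula shows that the differential of $\Xi$ at $(1,x)$ is block triangular, with diagonal blocks $1$ and $d_1\tau_x^P-1$. By $N$--equivariance, condition (d) means that the function
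$$
D^P(x)=\det(1-d_1\tau^P_x)
$$
has no zeros on $N_wZ\dot w$. From (\ref{eqv}) we also get
\begin{equation}\label{jac}
\det(1-d_u\tau^P_g)=D^P(ugu^{-1})\qquad\text{if }\tau_g^P(u)=u.
\end{equation}
Every element of $P\dot wP$ is $H$--conjugate to an element of $NZ\dot wN$, because $H$ is the product of $(H^w)^\circ$ and $\{h\,w(h)^{-1}\mid h\in H\}$. Therefore conditions (b) and (d) do not change if $Z$ is replaced by $L$.

When $P=B$ the element $w\in\widetilde W$ is arbitrary. In this case we drop the superscript and write $\Sigma_w=U_wH\dot w$. We say that $w=s_{j_1}\cdots s_{j_\ell}\vartheta$, where $\vartheta\in\Omega$ and the word is reduced, has \emph{full support} if every $\vartheta$--orbit in $\Gamma$ contains one of the roots $\alpha_{j_k}$.

\begin{lemma}\label{Dlem}
The function $D$ is not identically zero on $\Sigma_w$. If it has no zeros, then $D\equiv1$ and $w$ has full support.
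\end{lemma}

\begin{proof}
We have $d_1\tau_{xh}=\Ad(h^{-1})\,d_1\tau_x$ for $h\in H$. So $D(n\dot wh)$ is a polynomial in the $\alpha_i(h)^{-1}$ and in $n\in U_w$, whose term of degree zero in the $\alpha_i(h)^{-1}$ is $1$. A function without zeros on $U_w\times H$ is a scalar multiple of a character of $H$, so in that case $D\equiv1$.

If the $\vartheta$--orbit of $\alpha_i$ contains no $\alpha_{j_k}$, then the $w$--orbit of $\alpha_i$ consists of positive roots. The operator $d_1\tau_{\dot wh}$ permutes the corresponding root spaces cyclically. The sum of these roots is nonzero, so the operator has eigenvalue $1$ for a suitable $h$.
\end{proof}

If the lengths of $w$ and $w'$ add, then $\Sigma_w\Sigma_{w'}=\Sigma_{ww'}$, and hence
\begin{equation}\label{mult}
\tau_{gg'}=\tau_{g'}\circ\tau_g,\qquad g\in B\dot wB,\ g'\in B\dot w'B.
\end{equation}
It follows that the set of maps
$$
\T(\beta)=\{\tau_{g_k}\circ\cdots\circ\tau_{g_1}\mid g_j\in B\dot w_jB\}
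$$
depends only on the braid $\beta=\bw_1\cdots\bw_k$. By (\ref{eqv}) it is stable under composition, on either side, with right translations of $U$ and with conjugations by $H$. The next lemma is a group theoretic form of the main Lemma of \cite{M}.

\begin{lemma}\label{const}
If $\beta$ is divisible by $\bw_0$, then all maps in $\T(\beta)$ are constant. If it is not, and $\Bbbk=\C$, then $\xi_i\circ\tau$ is nonconstant for some $i$ and some $\tau\in\T(\beta)$.
\end{lemma}

\begin{proof}
For $g\in B\dot w_0B$ we have $\tau_g(u)=\{g\}$ for all $u$. This gives the first assertion.

Now let $w\alpha_i>0$, and let $K$ be the set of those $v\in U$ for which $\xi_i(\tau(vu))=\xi_i(\tau(u))$ for all $u\in U$, $\tau\in\T(\bw)$. It is a closed subgroup normalized by $H$, so it is connected and its Lie algebra is a sum of root spaces. It contains $U_w$, since $U_w\Sigma_w=\Sigma_w$. It does not contain the root subgroup of $w\alpha_i$, on which $\tau_{\dot w}$ is conjugation by $\dot w^{-1}$. The simple root spaces generate the Lie algebra of $U$. Hence there is a $j$ with $K\subset\ker\xi_j$, and necessarily $w^{-1}\alpha_j>0$. As $\T(\bw)$ is stable under right translations of the argument, we obtain
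\begin{equation}\label{sep}
\xi_j(u)\neq\xi_j(u')\ \Longrightarrow\ \xi_i(\tau(u))\neq\xi_i(\tau(u'))\ \text{ for some }\tau\in\T(\bw).
\end{equation}

Write $\beta=\bw_1\cdots\bw_k$. If $\alpha$ is a simple root with $w_n\alpha<0$ and $w_{n+1}^{-1}\alpha>0$, move the reflection $s_\alpha$ from $w_n$ to $w_{n+1}$. After finitely many steps no such move is possible. If $\beta$ is not divisible by $\bw_0$, then $w_k\alpha_{i_k}>0$ for some $i_k$. We get $i_{k-1}$ for which (\ref{sep}) holds and $w_k^{-1}\alpha_{i_{k-1}}>0$. Then $w_{k-1}\alpha_{i_{k-1}}>0$, and we can continue down to $i_0$. By (\ref{sep}), two elements with different values of $\xi_{i_0}$ are separated by $\xi_{i_k}\circ\tau$ for some $\tau\in\T(\beta)$.
\end{proof}

The new content of Theorem \ref{main} lies in the following statement, which is proved in Sections \ref{s3} and \ref{s4}.

\begin{proposition}\label{borel}
Let $w\in\widetilde W$. Assume either that $\Bbbk$ has characteristic zero and $D$ has no zeros on $\Sigma_w$, or that $\Bbbk$ has characteristic $p>0$ and the conjugation map $U\times\Sigma_w\rightarrow B\dot wB$ is an isomorphism. Then some power of $\bw$ is divisible by $\bw_0$.
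\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w'=w_Jw=ww_J$. The lengths add, so $(\bw')^d=\bw_J^d\bw^d$. A map in $\T(\bw_J)$ sends $U$, and also each coset of $N$, onto a coset of $N$, and all cosets occur as images. So for any $n\geq1$ the maps in $\T(\bw_J^n\bw^d)$ are all constant if and only if the maps in $\T(\bw^d)$ are all constant on the cosets of $N$. By Lemma \ref{const}, applied over $\C$, condition (c) is equivalent to the divisibility of $(\bw')^d$ by $\bw_0$.

The cell $B\dot w'B=\Sigma_{w'}NU_J$ is dense in $P\dot wP$, and each of its elements is $U_J$--conjugate to an element of $\Sigma_{w'}N$. We have $\Sigma_{w'}=N_wU_JH\dot w_J\dot w\subset\Sigma$ and $U_J\Sigma_{w'}=\Sigma_{w'}$. Therefore
\begin{equation}\label{red}
\tau_g(U)\subset N\quad\text{and}\quad\tau_g|_N=\tau_g^P\qquad\text{for }g\in\Sigma_{w'}N.
\end{equation}

Assume (c). By Lemma \ref{const} and (\ref{red}), the map $(\tau_g^P)^d$ is constant for $g\in\Sigma_{w'}N$. This property is closed in $g$ and invariant under conjugation by $L$, so it holds on $P\dot wP$. Hence $u(g)=(\tau^P_g)^d(1)$ is the only fixed point of $\tau^P_g$, and the morphism $g\mapsto(u(g)^{-1},u(g)gu(g)^{-1})$ is inverse to $\Xi$. This proves (a). Clearly (a) implies (b) and (d).

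Assume (d). By (\ref{red}) we have $D=D^P$ on $\Sigma_{w'}$. In characteristic zero Proposition \ref{borel}, applied to $w'$, gives (c).

Assume (b). By (\ref{red}) the conjugation map $U\times\Sigma_{w'}\rightarrow B\dot w'B$ is injective. It is generically \'etale by Lemma \ref{Dlem}, hence birational, hence an open embedding by Zariski's main theorem. Its source and target are isomorphic varieties, so it is surjective by the Ax--Grothendieck theorem. Thus it is an isomorphism, and Proposition \ref{borel} gives (c) in any characteristic.
\end{proof}

\begin{remark}
Condition (c) can be tested with $d=m$; compare the bound in \cite{M}. Indeed, over $\C$ let $K_d$ be the group of all $v\in U$ such that $\tau(vu)=\tau(u)$ for all $u\in U$, $\tau\in\T((\bw')^d)$. Then $v\in K_{d+1}$ if and only if $\tau(vu)\tau(u)^{-1}\in K_d$ for all $u\in U$, $\tau\in\T(\bw')$. So the connected groups $K_d$ increase strictly until they become stationary.
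\end{remark}

\section{Total positivity and the converse in characteristic zero}\label{s3}

The maps $\tau_g$ and the function $D$ are defined over $\Z$, and they do not change when $G$ is replaced by its adjoint group. In this section $G$ is adjoint and $\Bbbk=\C$. In view of Lemma \ref{Dlem} we fix an element of full support,
$$
w=w_1\vartheta,\qquad w_1=s_{j_1}\cdots s_{j_\ell},
$$
where the word $\bj=(j_1,\ldots,j_\ell)$ is reduced.

For a word $\bi$ write $x_\bi(a)=x_{i_1}(a_1)x_{i_2}(a_2)\cdots$, and similarly $y_\bi(a)$. A rational function is \emph{subtraction--free} if it is a quotient of two nonzero polynomials with nonnegative coefficients. We use the following facts, and their analogues for $\overline U$; see \cite[\S\S2, 4]{L}, \cite[Theorem 3.1]{BZ} and \cite[Theorem 1.2]{FZ}.
\begin{itemize}
\item If $\bi'$ is obtained from $\bi$ by a braid move, then $x_\bi(a)=x_{\bi'}(a')$, where the $a'_k$ are subtraction--free functions of $a$.
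\item If $\bi$ is a reduced word for $w_0$, then $x_\bi:(\C^\times)^m\rightarrow U$ is an open embedding. The open subset $U_{>0}=x_\bi(\R_{>0}^m)$ of $U(\R)$ does not depend on $\bi$.
\item The monoid $U_{\geq0}$ generated by the $x_i(a)$, $a\geq0$, is closed in $U(\R)$. If all $a_k>0$ and $\bi$ has a subword which is a reduced word for $w_0$, then $x_\bi(a)\in U_{>0}$.
\end{itemize}

From now on $\bi$ is a fixed reduced word for $w_0$. For $c\in(\C^\times)^\ell$ and $t\in(\C^\times)^r$ let $h\in H$ be defined by $\alpha_i(h)=t_i^{-1}$, and put
$$
F_{c,t}=\tau_g,\qquad g=y_\bj(c)\,h\vartheta\in B\dot wB.
$$
Since $h^{-1}x_i(a)h=x_i(t_ia)$, the map $F_{c,t}$ is polynomial in $t$, and at $t=0$ it is the constant map with value $1$. We write $F_{c,\lambda}$ when all the $t_i$ are equal to $\lambda$, and put $\mathbf 1=(1,\ldots,1)$.

\begin{lemma}\label{pos}
{\rm(i)} One has $F_{c,t}(x_\bi(a))=x_\bi(a')$, where the $a'_k$ are subtraction--free functions of $a,c,t$.

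{\rm(ii)} For positive $c,t$, every fixed point of $F_{c,t}$ in $U_{\geq0}$ lies in $U_{>0}$.

{\rm(iii)} For $c$ near $\mathbf1$ and small positive $t$, the map $F_{c,t}$ has a fixed point $u(c,t)\in U_{>0}$, analytic in $(c,t)$, at which $1-dF_{c,t}$ is invertible.
\end{lemma}

\begin{proof}
The subgroups $x_j$ and $y_i$ commute for $j\neq i$. A computation in $SL_2$ gives
$$
x_i(a)y_i(c)=y_i\Big(\frac c{1+ac}\Big)\alpha_i^\vee(1+ac)\,x_i\Big(\frac a{1+ac}\Big),\qquad \{y_i(c)\}=x_i(c^{-1}).
$$
Let $\mathbf k$ be any word. Moving $y_i(c)$ to the left in $x_{\mathbf k}(a)y_i(c)$, we find
\begin{equation}\label{prep}
\tau_{y_i(c)}(x_{\mathbf k}(a))=x_i(a'_0)\,x_{\mathbf k}(a'),
\end{equation}
with $a'_0$ and $a'$ subtraction--free in $a,c$. If $\mathbf k$ is a reduced word for $w_0$ beginning with $i$, the first two factors merge. Conjugation by $h$ rescales the coordinates, and conjugation by $\vartheta$ changes the reduced word. So (i) follows from (\ref{mult}) and the formulas for braid moves.

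By (\ref{prep}), $F_{c,t}$ preserves $U_{\geq0}$ for positive $c,t$. Since $w$ has full support, the letters added in (\ref{prep}) by a high power of $F_{c,t}$ contain a reduced word for $w_0$. This power therefore maps $U_{\geq0}$ to $U_{>0}$, which proves (ii).

For small $t$ the map $F_{c,t}$ is a contraction of a ball around $1\in U(\R)$. Its fixed point there is the limit of $F_{c,t}^n(1)$, so it lies in $U_{\geq0}$. Now (iii) follows from (ii) and the implicit function theorem.
\end{proof}

The absence of cancellation will be used in the following form.

\begin{lemma}\label{mono}
Let $\Phi$ be a subtraction--free Laurent polynomial, and $z^\mu$ a monomial occurring in $\Phi$. Then there is an $\varepsilon>0$ such that $\Phi(z)\geq\varepsilon z^\mu$ for all positive $z$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_1/\Phi_2$, where $\Phi_1$ and $\Phi_2$ have nonnegative coefficients. On the positive orthant each $\Phi_i$ agrees, up to bounded factors, with the largest of its monomials. The Newton polytope of $\Phi_1$ is the sum of those of $\Phi$ and $\Phi_2$. So the largest monomial of $\Phi_1$ at $z$ is at least $z^\mu$ times the largest monomial of $\Phi_2$.
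\end{proof}

\begin{proposition}\label{growth}
Suppose that there is a constant $M$ such that for each $\lambda\geq1$ the map $F_{\mathbf1,\lambda}$ has a fixed point $x_\bi(a(\lambda))\in U_{>0}$ with
\begin{equation}\label{bound}
|\log a_k(\lambda)|\leq M(1+\log\lambda),\qquad k=1,\ldots,m.
\end{equation}
Then $\bw^d$ is divisible by $\bw_0$ for $d>(m+1)M$.
\end{proposition}

\begin{proof}
Suppose that $\bw^d$ is not divisible by $\bw_0$. By Lemma \ref{const} there is an $i$ for which the open set of tuples $(g_1,\ldots,g_d)\in(B\dot wB)^d$ with
$$
d_1(\xi_i\circ\tau_{g_d}\circ\cdots\circ\tau_{g_1})\neq0
$$
is nonempty. Here we used a right translation to move the base point to $1$.

Consider the tuples $g_k=b_{k-1}^{-1}y_\bj(c^{(k)})\vartheta\,b_k$, where $b_0=1$, $b_k\in B$ and $c^{(k)}\in(\C^\times)^\ell$. As $\bj$ is reduced, the map $c\mapsto y_\bj(c)\vartheta B$ is injective. So a tuple determines its parameters, and by a count of dimensions these tuples are dense. For such a tuple the composite map is $\tau_{b_d}\circ F_{c^{(d)},1}\circ\cdots\circ F_{c^{(1)},1}$, and $\xi_i\circ\tau_{b_d}$ is an affine function of $\xi_i$. Hence the function $\xi_i\circ F_{c^{(d)},1}\circ\cdots\circ F_{c^{(1)},1}$ has nonzero differential at $1$ for generic $c^{(k)}$. In particular, in the grading of $\C[U]$ by height, it has a nonzero component whose degree is the height of a root, and so lies between $1$ and $m$.

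Now introduce independent variables and put
$$
\Phi(a,c^{(1)},\ldots,c^{(d)},\lambda)=\xi_i\big(F_{c^{(d)},\lambda}\circ\cdots\circ F_{c^{(1)},\lambda}(x_\bi(a))\big).
$$
This is a polynomial in $a$ and $\lambda$, and a Laurent polynomial in the $c^{(k)}$. It is subtraction--free by Lemma \ref{pos}, since $\xi_i(x_\bi(a))$ is the sum of the $a_k$ with $i_k=i$. The map $x_\bi$ is dominant and turns the grading by height into the grading by degree in $a$. So $\Phi$ contains a monomial whose degree in $a$ is between $1$ and $m$.

The map $F_{c,\lambda}$ is constant modulo $\lambda$. It therefore sends points congruent modulo $\lambda^n$ to points congruent modulo $\lambda^{n+1}$. Thus $\Phi-\Phi|_{a=0}$ is divisible by $\lambda^d$, and our monomial has degree at least $d$ in $\lambda$.

Apply Lemma \ref{mono} to this monomial at the point $a=a(\lambda)$, $c^{(k)}=\mathbf1$. There $\Phi$ equals $\xi_i(x_\bi(a(\lambda)))$, because $x_\bi(a(\lambda))$ is a fixed point. By (\ref{bound}),
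$$
m\,e^M\lambda^M\geq\Phi\geq\varepsilon\,e^{-mM}\lambda^{d-mM}\qquad\text{for all }\lambda\geq1.
$$
Hence $d\leq(m+1)M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{borel} in characteristic zero]
By Lemma \ref{Dlem} we have $D\equiv1$. This is an identity with integer coefficients, so it holds over $\C$. In the coordinates $\rho_k=\log a_k$ on $U_{>0}$ and $\sigma=\log\lambda$, the maps $F_{\mathbf1,\lambda}$ define an analytic map $f:\R^m\times\R\rightarrow\R^m$. All its first partial derivatives are bounded, because the logarithmic derivatives of a subtraction--free function are bounded on the positive orthant.

At every solution of $f(\rho,\sigma)=\rho$ we have $\det(1-\partial_\rho f)=1$ by (\ref{jac}). So the set of solutions is locally a graph $\rho(\sigma)$, with
$$
\rho'(\sigma)=(1-\partial_\rho f)^{-1}\partial_\sigma f.
$$
By Cramer's rule $|\rho'(\sigma)|$ is bounded by a constant independent of the solution.

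Lemma \ref{pos}(iii) provides a solution for some $\sigma_0<0$. Continue it to a maximal interval $[\sigma_0,\sigma_1)$. If $\sigma_1$ were finite, the Lipschitz function $\rho(\sigma)$ would have a limit at $\sigma_1$. This limit would be a solution, and the continuation would go further. Hence $\sigma_1=\infty$. The bound on $\rho'$ gives (\ref{bound}), and Proposition \ref{growth} applies.
\end{proof}

\section{Valuations and the converse in positive characteristic}\label{s4}

We keep the notation of Section \ref{s3}. We shall show that if the cross--section theorem holds in characteristic $p$, then the real fixed point $u(c,t)$ of Lemma \ref{pos}(iii) is a Laurent polynomial in $c,t$. The tool is a skew form preserved by braid moves. It is the image under a valuation of the $K_2$--class familiar from cluster theory \cite{FG}. We use it to control reduction modulo $p$ in the way the tame symbol is used by Cooper and Long for the $A$--polynomial of a knot \cite{CL}.

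Let $R$ be the ring of Laurent polynomials in $c,t$ over $\Z$. Fix a positive point near which $u(c,t)$ is defined. Let $E$ be the field generated over $\Q(c,t)$ by the germs of the coordinates of $u(c,t)$. It is a finite extension of $\Q(c,t)$, since $1-dF_{c,t}$ is invertible at the fixed point. We regard $u=u(c,t)$ as a point of $U(E)$. Call an element of $E$ positive if it is analytic and positive at the chosen point.

For $v\in\overline U\cap B\dot w_0B$ the relation $\{v\}=u$ means that $v^{-1}Bv=u^{-1}\overline Bu$, where $\overline B=H\overline U$. So $v\mapsto\{v\}$ is an open embedding. By \cite[Theorem 8.7]{L}, the conjugates of $B$ by $\overline U_{>0}$ are exactly the conjugates of $\overline B$ by $U_{>0}$. Conjugating by the element of $H$ on which all simple roots equal $-1$, we see that $v\mapsto\{v\}$ maps $\overline U_{>0}$ onto $U_{>0}$. Hence $u=\{v\}$ with $v=y_\bi(a)$ and positive $a_k\in E$.

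Let $*$ denote conjugation by $w_0$ on $W$ and on words. Since $\bw_0\bw_1=\bw_1^*\bw_0$, a sequence of braid moves gives
\begin{equation}\label{shift}
y_\bi(a)\,y_\bj(c)=y_{\bj^*}(c')\,y_{\vartheta(\bi)}(a'),
\end{equation}
with positive $c',a'$. Put $v'=y_{\vartheta(\bi)}(a')$ and $\eta=h\vartheta$. By (\ref{mult}) a braid move does not change the composite of the maps $\tau$ attached to the letters. Therefore $\tau_{y_\bj(c)}(\{v\})=\{v'\}$. As $u$ is a fixed point, $v'=\eta v\eta^{-1}$, and so
\begin{equation}\label{conj}
v\,\big(y_\bj(c)\eta\big)\,v^{-1}=y_{\bj^*}(c')\eta.
\end{equation}

Let $V$ be the $\Q$--span of the coroots, with a $\widetilde W$--invariant scalar product. For a valuation $\nu$ of $E$ let $\Lambda$ be its value group tensored with $\Q$, and put
$$
X=\sum_{k=1}^m\nu(a_k)\otimes s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee\in\Lambda\otimes V.
$$

\begin{lemma}\label{rigid}
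For every valuation $\nu$ of $E$, the elements $\nu(c_k)$, $\nu(t_i)$, $\nu(c'_k)$ and the coordinates of $X$ span a subspace of $\Lambda$ of dimension at most $\ell+r$.
\end{lemma}

\begin{proof}
Define a skew pairing on $\Lambda\otimes V$ by $(A\otimes x)\wedge(A'\otimes x')=(x,x')A\wedge A'$. Let $\mathcal H=(\Lambda\otimes V)\times\bigwedge^2\Lambda$ be the Heisenberg group with product
$$
(Y,\omega)(Y',\omega')=(Y+Y',\omega+\omega'+Y\wedge Y').
$$
We write $Y$ for $(Y,0)$. To a letter $y_i(z)$ assign the element $(\nu(z)\otimes\alpha_i^\vee)\,s_i$ of $\mathcal H\rtimes\widetilde W$.

We claim that braid moves with positive parameters preserve the product of these elements. This is clear for moves of length two. The move of length three is
$$
y_i(z_1)y_j(z_2)y_i(z_3)=y_j\Big(\frac{z_2z_3}{z_1+z_3}\Big)\,y_i(z_1+z_3)\,y_j\Big(\frac{z_1z_2}{z_1+z_3}\Big).
$$
Put $A_k=\nu(z_k)$ and $A=\nu(z_1+z_3)$. Both sides have vector part $(A_1+A_2)\otimes\alpha_i^\vee+(A_2+A_3)\otimes\alpha_j^\vee$. Their central parts differ by a multiple of $A_1\wedge A_3+A_3\wedge A+A\wedge A_1$. This vanishes, because two of $A_1,A_3,A$ are equal. Moves of length four and six are obtained by folding from $A_3$ and $D_4$. A letter becomes a product of commuting letters, its coroot becomes the sum of their mutually orthogonal coroots, and the move becomes a chain of moves of length two and three with positive parameters. The claim follows.

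For $T\in\Lambda\otimes V$ we have
$$
T\cdot(A\otimes\alpha_i^\vee)s_i\cdot T^{-1}=\big((A+\alpha_i(T))\otimes\alpha_i^\vee\big)s_i,
$$
because $T+s_iT$ is orthogonal to $\alpha_i^\vee$ and $T\wedge s_iT=0$. Define $T$ by $\alpha_i(T)=\nu(t_i)$. The element assigned to $v$ has the form $\Pi=(X,\omega)w_0$, and the one assigned to $v'=\eta v\eta^{-1}$ is $(T\vartheta)\Pi(T\vartheta)^{-1}$. If $\Theta$ and $\Theta'$ are assigned to $y_\bj(c)$ and $y_{\bj^*}(c')$, then (\ref{shift}) gives
\begin{equation}\label{heis}
\Pi\,\Theta\,T\vartheta=\Theta'\,T\vartheta\,\Pi.
\end{equation}
The central term $\omega$ cancels from this identity.

Let $\mathcal E=\Q^\ell\oplus\Q^\ell\oplus V\oplus V$. Applying all linear functionals on $\Lambda$ to $(\nu(c),\nu(c'),X,T)$ we obtain a subspace $\mathcal L\subset\mathcal E$. Its dimension is the one to be estimated. Put $\gamma_k=s_{j_1^*}\cdots s_{j_{k-1}^*}\alpha^\vee_{j_k^*}$. To a vector $\delta=(C,C',x,\theta)\in\mathcal E$ attach two broken lines in $V$, with successive edges
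\begin{align*}
{\rm(I)}&\qquad x,\ -C_1\gamma_1,\ \ldots,\ -C_\ell\gamma_\ell,\ w_1^*w_0\theta;\\
{\rm(II)}&\qquad C'_1\gamma_1,\ \ldots,\ C'_\ell\gamma_\ell,\ w_1^*\theta,\ w_1^*\vartheta x.
\end{align*}
We denote the edges of a line by $e_k(\delta)$. Moving the elements of $\widetilde W$ to the right in (\ref{heis}), we find that for $\delta,\delta'\in\mathcal L$ the two lines give the same values of
$$
S(\delta)=\sum_ke_k(\delta)\quad\text{and}\quad\sum_{j<k}\big((e_j(\delta),e_k(\delta'))-(e_k(\delta),e_j(\delta'))\big).
$$

Start both lines of $\delta\in\mathcal L$ at a point $q\in V$, and let $M_k$ be the sum of the two endpoints of the $k$th edge. Define a linear functional on $\mathcal E$ by
$$
\Psi_{\delta,q}(\delta')=\sum_{\rm(I)}(M_k,e_k(\delta'))-\sum_{\rm(II)}(M_k,e_k(\delta')).
$$
Each of these two sums equals $(2q+S(\delta),S(\delta'))$ plus the skew expression above. So $\Psi$ is a linear map from $\mathcal L\oplus V$ to the annihilator of $\mathcal L$ in $\mathcal E^*$.

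Suppose that $\Psi_{\delta,q}=0$. Vanishing on the two summands $\Q^\ell$ says that the endpoints of each edge parallel to $\gamma_k$ are interchanged by the reflection $s_{\gamma_k}$. Since $s_{\gamma_\ell}\cdots s_{\gamma_1}=w_1^*$, these parts of the two lines end at $w_1^*(q+x)$ and $w_1^*q$. Vanishing on the last summand $V$ then gives $w_0(q+x)=q$. If moreover $q=0$, we get $x=0$, then $C=C'=0$, and vanishing on the remaining summand $V$ gives $\theta=0$. Thus the kernel of $\Psi$ has dimension at most $r$. Consequently $\dim\mathcal L\leq2\ell+2r-\dim\mathcal L$.
\end{proof}

Let $\chi\in R$ be the determinant of $1-\Ad\eta$ on the Lie algebra of $\overline U$. It is a product of binomials $1\pm t^\mu$ with $\mu\neq0$, one for each $\vartheta$--orbit of negative roots.

\begin{lemma}\label{int}
Let $\mathcal O\subset E$ be a valuation ring in which $\chi$ and all $c_k,t_i$ are units. Assume that its residue field has a valuation in which the values of the $c_k,t_i$ are linearly independent over $\Q$. Then $u\in U(\mathcal O)$.
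\end{lemma}

\begin{proof}
Apply Lemma \ref{rigid} to the composite of the two valuations. It shows that the $\nu(c'_k)$ and the coordinates of $X$ lie in the span of the $\nu(c_k)$ and $\nu(t_i)$. Hence the $c'_k$ are units in $\mathcal O$, and $X$ vanishes for the valuation of $\mathcal O$.

Filter $\overline U$ by the height of roots. On each graded piece $1-\Ad\eta$ is invertible over $\mathcal O$. So (\ref{conj}) shows, by induction on the height, that $v\in\overline U(\mathcal O)$.

Since $y_i(z)\in U\alpha_i^\vee(z^{-1})\dot s_iU$, we have $v\in Uh'\dot w_0U$, where $h'$ has valuation $-X=0$. The open subscheme $UH\dot w_0U$ of $G_\Z$ is the nonvanishing locus of a function which restricts on it to a character of the factor $H$. Therefore $v$ is an $\mathcal O$--point of this subscheme, and $u=\{v\}\in U(\mathcal O)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{borel} in characteristic $p$]
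By Lemma \ref{Dlem} the element $w$ has full support. The conjugation map is an isomorphism over $\mathbb F_p$. So over any field of characteristic $p$ the map $F_{c,t}$ has exactly one fixed point, and $1-dF_{c,t}$ is invertible there. It follows that over a local $R$--algebra of residue characteristic $p$ it has at most one fixed point. By Hensel's lemma it has exactly one if the algebra is complete and Noetherian.

We first show that $u$ is rational. Extend the valuation of the ring $R_{(p)}$ to an algebraic closure of $\Q(c,t)$. The residue field is algebraic over $\mathbb F_p(c,t)$, so it has a valuation of the kind required in Lemma \ref{int}, and $\chi$ is a unit. By that lemma all Galois conjugates of $u$ are integral. They are fixed points, so they coincide. Hence $E=\Q(c,t)$ and $u\in U(R_{(p)})$.

Next let $Q$ be a prime element of $R$ which is not a multiple of a monomial. We show that $u\in U(R_{(Q)})$.

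Suppose that $Q$ is not invertible modulo $p$. Choose a maximal ideal $\mathfrak m$ containing $p$ and $Q$. There is a fixed point over the completion $\widehat R_{\mathfrak m}$. It coincides with $u$, since both are fixed points over the localization of $\widehat R_{\mathfrak m}$ at the prime ideal $(p)$. As $\widehat R_{\mathfrak m}\cap\Q(c,t)=R_{\mathfrak m}\subset R_{(Q)}$, we are done.

Suppose that $Q$ is invertible modulo $p$. Write $Q=\sum q_\mu z^\mu$, where $z=(c,t)$. Exactly one coefficient $q_{\mu_0}$ is prime to $p$. Then $Q$ does not divide $\chi$, because the vertices of the Newton polytope of any factor of $\chi$ have coefficients $\pm1$. Choose $\zeta\in\R^{\ell+r}$ with coordinates linearly independent over $\Q$, such that $\langle\mu-\mu_0,\zeta\rangle<0$ for some exponent $\mu$ of $Q$. After multiplying $\zeta$ by a suitable positive number, the minimum of $\operatorname{ord}_pq_\mu+\langle\mu,\zeta\rangle$ is attained at least twice. By Kapranov's theorem \cite[Theorem 2.1.1]{EKL}, $Q$ then has a zero with valuation $\zeta$ in some valued extension of $(\Q,\operatorname{ord}_p)$. Some $\ell+r-1$ coordinates of $\zeta$ are linearly independent modulo $\Q$, so the corresponding coordinates of this zero are algebraically independent. Thus the zero is a generic point of the hypersurface $Q=0$. We have found a valuation of the residue field of $R_{(Q)}$ as in Lemma \ref{int}, and that lemma applies.

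So the coordinates of $u$ are Laurent polynomials over $\Q$, and $u(c,t)$ is a fixed point of $F_{c,t}$ for all positive $c,t$. The set of positive $(c,t)$ with $u(c,t)\in U_{>0}$ is open and nonempty. By Lemma \ref{pos}(ii) it is also closed, so it is everything. Write $u(\mathbf1,\lambda)=x_\bi(b(\lambda))$. The $b_k(\lambda)$ are rational functions, finite and positive for $\lambda\geq1$. Hence they satisfy (\ref{bound}), and Proposition \ref{growth} completes the proof.
\end{proof}

\section{Transversal slices and an example}\label{s5}

Condition (c) involves neither the field nor the group $Z$, and it is preserved by reversing words. This gives properties of the cross--section theorem which are not visible from its statement.

\begin{corollary}\label{cor}
The validity of the cross--section theorem for $(J,w)$ does not depend on $\Bbbk$ or $Z$. It holds for $(J,w)$ if and only if it holds for $(J,w^{-1})$. For $J=\emptyset$ it depends only on the conjugacy class of $\bw$ in the braid group.
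\end{corollary}

\begin{proof}
Only the last assertion needs an argument. Let $\bw'=\beta^{-1}\bw\beta$, and choose $n$ such that $\bw_0^n\beta$ and $\bw_0^n\beta^{-1}$ are positive. If $\bw^d$ is divisible by $\bw_0$, then $\bw^{d(2n+1)}$ is divisible by $\bw_0^{2n+1}$. So $(\bw')^{d(2n+1)}$ is divisible by $\bw_0$.
\end{proof}

Transversality was deduced from the braid condition in \cite{M}, and from the cross--section theorem for both $w$ and $w^{-1}$ in \cite{NTY}. We now see that injectivity for $w$ alone is enough. The argument is that of \cite{S}.

\begin{proposition}
Assume that $\Xi$ is injective, and that $\Bbbk$ has characteristic zero or $Z=L$. Then $N_wZ\dot w$ is transversal to the conjugacy classes in $G\dot w$.
\end{proposition}

\begin{proof}
Let $x\in N_wZ\dot w$, and denote Lie algebras by gothic letters. In the right trivialization we must show that $I=(1-\Ad x)\mathfrak g+\mathfrak n_w+\mathfrak z$ equals $\mathfrak g$. Since $\Xi$ is an isomorphism, $\mathfrak n\subset I$. The antiautomorphism which fixes $H$ and interchanges $x_i$ and $y_i$ maps our slice to a slice of the same form for $w^{-1}$. By Corollary \ref{cor}, the opposite nilradical is therefore contained in $I$ as well. If $Z=L$ this finishes the proof. In characteristic zero we have $\mathfrak l=\mathfrak z+(1-w)\mathfrak h$, and $(1-\Ad x)Y\equiv(1-w)Y$ modulo $\mathfrak n+\mathfrak z$ for $Y\in\mathfrak h$. So $\mathfrak l\subset I$.
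\end{proof}

Finally we turn to the example in the introduction of \cite{M}. Let $G=SL_7$ and
$$
w=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2,\qquad(w(1),\ldots,w(7))=(3,6,4,5,7,1,2).
$$
Let $\dot w$ be the permutation matrix of $w$. Both $w$ and $w^{-1}$ send exactly the simple roots $\alpha_2$ and $\alpha_5$ to negative roots. Hence the powers of $\bw$ are in normal form, and none of them is divisible by $\bw_0$. The slice used in \cite{M} is $\dot wU_{w^{-1}}$, the inverse of our slice for $w^{-1}$. The group $U_{w^{-1}}$ has its free entries in the positions $(2,3)$, $(2,4)$, and $(i,6)$, $(i,7)$ for $i\leq5$. In terms of matrix units put
\begin{align*}
n&=1+E_{23},\\
n'&=1+E_{23}-E_{24}+E_{26}+E_{27}+E_{36}+E_{37}-E_{57},\\
u&=1+E_{12}-E_{34}+E_{35}+E_{36}-E_{45}+E_{47}-E_{57}+E_{67}.
\end{align*}
Then
$$
\dot w^{-1}u\dot w=1+E_{12}-E_{13}+E_{14}+E_{25}-E_{34}+E_{35}-E_{45}+E_{67},
$$
and multiplying out gives $nu=(\dot w^{-1}u\dot w)n'$. Thus $u^{-1}(\dot wn)u=\dot wn'$. The conjugation map is not injective over any field, in agreement with Theorem \ref{main}.

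The same element shows that the assumption on the characteristic in (d) cannot be dropped. Let $x=(\dot wn)^{-1}$, where $n\in U_{w^{-1}}$ is now arbitrary. The operator $d_1\tau_x$ kills $E_{36}$, $E_{37}$, $E_{47}$ and $E_{57}$. Modulo these vectors its image lies in the span of five root vectors, on which it acts by
\begin{gather*}
E_{12}\mapsto-n_{23}E_{34}-n_{24}E_{35},\qquad E_{34}\mapsto E_{45},\qquad E_{45}\mapsto n_{24}E_{67},\\
E_{35}\mapsto n_{23}E_{67},\qquad E_{67}\mapsto E_{12}.
\end{gather*}
Hence $D(x)=1+2n_{23}n_{24}$. In characteristic two the conjugation map is \'etale but not injective.

\begin{thebibliography}{NTY}

\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, Total positivity in Schubert varieties, \emph{Comment. Math. Helv.} \textbf{72} (1997), 128--166.

\bibitem[CL]{CL} D. Cooper, D. D. Long, The $A$--polynomial has ones in the corners, \emph{Bull. London Math. Soc.} \textbf{29} (1997), 231--238.

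\bibitem[D]{D} C. Duan, Good position braid representatives and transversal slices of unipotent orbits, arXiv:2310.12750.

\bibitem[EKL]{EKL} M. Einsiedler, M. Kapranov, D. Lind, Non--archimedean amoebas and tropical varieties, \emph{J. Reine Angew. Math.} \textbf{601} (2006), 139--157.

\bibitem[FG]{FG} V. Fock, A. Goncharov, Cluster ensembles, quantization and the dilogarithm, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009), 865--930.

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, Double Bruhat cells and total positivity, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 335--380.

\bibitem[HL]{HL} X. He, G. Lusztig, A generalization of Steinberg's cross section, \emph{J. Amer. Math. Soc.} \textbf{25} (2012), 739--757.

\bibitem[L]{L} G. Lusztig, Total positivity in reductive groups, in: \emph{Lie theory and geometry}, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 531--568.

\bibitem[M]{M} W. Malten, From braids to transverse slices in reductive groups, arXiv:2111.01313.

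\bibitem[NTY]{NTY} S. Nie, P. Tan, Q. Yu, Convex elements and Steinberg's cross--sections, arXiv:2410.18865.

\bibitem[S]{S} A. Sevostyanov, The structure of the nilpotent cone, the Kazhdan--Lusztig map and algebraic group analogues of the Slodowy slices, arXiv preprint, 2008.

\bibitem[St]{St} R. Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
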